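\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\bg}{\bar g}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\begin{document}
\title[Sharp Thresholds for the Hyperbolic Elastic Flow]{Sharp Energy Thresholds for the Elastic Flow\\ in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the elastic flow in the hyperbolic plane takes every closed curve of turning number $\pm1$ and energy at most $40$ to the global minimizer, and that $40$ cannot be increased. The bound known before was $16$. We also find the exact energy at which divergence sets in for every other turning number. The proofs reduce the flow to a finite-dimensional system for an ideal polygon.
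\end{abstract}
\maketitle

\section{Introduction}
\subsection{History and Context}
Let $\gamma$ be a smooth closed immersed curve in the hyperbolic half plane $\Hyp$, with arclength $s$, unit normal $N$ and curvature $\kappa$. Its elastic energy
\[ \E(\gamma)=\int_\gamma\kappa^2\,ds \]
is $2/\pi$ times the Willmore energy of the torus obtained by rotating $\gamma$ about $\partial\Hyp$, see \cite{BG,LSa}. Critical points are called \emph{free elastica}. The minimum $4\pi$ is attained by the circle of curvature $\sqrt2$, the \emph{Clifford elastica}. The \emph{elastic flow} is the $L^2$-gradient flow
\begin{equation}\label{eq:flow}
\partial_tf=-GN,\qquad G:=2\kappa''+\kappa^3-2\kappa .
\end{equation}
It preserves the Euclidean turning number $T[\gamma]\in\Z$. Dall'Acqua and Spener \cite{DS} showed that solutions $(f_t)_{t\ge0}$ exist for all times. If the hyperbolic length $L(f_t)$ stays bounded, they subconverge to free elastica. Otherwise we say that the evolution \emph{diverges}.

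M\"uller and Spener \cite{MS} proved convergence to the Clifford elastica for $\E(f_0)\le16$, and found divergent evolutions with energy arbitrarily close to $16$. The corresponding threshold $8\pi$ for the Willmore flow of tori of revolution was obtained in \cite{DMSS}. It has been passed for a flow with fixed conformal class, that is, with fixed length \cite{DMRS}. The work closest to ours is that of Schlierf \cite{Sch}. He showed that each singularity of \eqref{eq:flow} costs at least $8$ units of energy and that the blow-ups are asymptotically geodesic elastica.

The divergent examples of \cite{MS} have turning number $0$, and they diverge because no free elastica does. This obstruction is absent in the class $T=\pm1$, which contains the Clifford elastica and all embedded curves. To our knowledge, for this class there was neither a convergence threshold above $16$ nor a divergent example.

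\subsection{Overview and Main Results}

\begin{theorem}[Convergence up to Energy 40]\label{thm:1}
Let $f_0$ be a smooth closed immersed curve in $\Hyp$ with $T[f_0]=\pm1$ and $\E(f_0)\le40$. Then $L(f_t)$ is bounded. Up to time-dependent isometries and reparametrizations, $f_t$ converges smoothly to the Clifford elastica as $t\to\infty$.
\end{theorem}

This contains \cite[Theorem 1.2]{MS}, because $\E\le16$ forces $T=\pm1$. The constant is optimal, and the same question has an exact answer in every regular homotopy class.

\begin{theorem}[Sharp Thresholds]\label{thm:2}
For $m\in\Z$,
\[
\Lambda(m):=\inf\{\E(f_0): T[f_0]=m,\ (f_t)\text{ diverges}\}=
\begin{cases}16& m=0,\\ 40& |m|=1,\\ 8(|m|+1)& |m|\ge2.\end{cases}
\]
The infimum is never attained. For $m\neq0$ and $\varepsilon>0$, the divergent initial curves with $T=m$ and $\E<\Lambda(m)+\varepsilon$ contain a nonempty $C^\infty$-open set.
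\end{theorem}

Both results rest on the following statement, which needs no bound on the initial energy.

\begin{theorem}[Divergent Evolutions]\label{thm:3}
If $(f_t)$ diverges, there are an integer $k\ge\max\{2,|T[f_0]|+1\}$ and constants $c,C>0$ such that for large $t$
\[ 0<\E(f_t)-8k\le C\,\frac{\log^2t}{t},\qquad c\log t\le L(f_t)\le C\log^2t. \]
The pairs $(|T[f_0]|,k)$ with $k\le4$ that occur are exactly $(0,2)$, $(2,3)$, $(0,4)$ and $(3,4)$.
\end{theorem}

\begin{cor}[An Optimal Energy Bound]\label{cor:4}
Every closed curve with $|T[\gamma]|=m\ge2$ satisfies $\E(\gamma)>8(m+1)$, and this constant is optimal.
\end{cor}

For tori of revolution the corollary gives Willmore energy greater than $4\pi(m+1)$. This sharpens the bound $4\pi m$ noted by M\"ader-Baumdicker and Seidel \cite{MBS}, who proved the optimal bound for spheres of revolution.

We outline the argument. At late times a divergent curve resembles an ideal polygon with $k$ vertices, rounded off by asymptotically geodesic elastica, which we call \emph{tips}. A tip escapes to infinity if its two strands cross, and retracts otherwise. For $T=\pm1$ it takes five tips to make all of them escape. The difficulty is that the polygon may degenerate. For $k=4$ there is a degenerate configuration that persists to leading order and is destroyed only by a logarithmic correction.

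Section \ref{sec:static} describes almost critical curves and Section \ref{sec:motion} derives equations of motion for the tips. Section \ref{sec:four} analyzes them for $k\le4$, Section \ref{sec:opt} constructs divergent evolutions, and Section \ref{sec:proofs} assembles the proofs. We do not treat the Willmore flow, and we do not list all pairs $(T,k)$ with $k\ge5$.

Several ideas are borrowed. The reduction follows the pattern of slow-motion analyses such as \cite{CP}, and Proposition \ref{prop:grad} is in the spirit of {\L}ojasiewicz inequalities near bubbles \cite{MRS}. The frame equation \eqref{eq:frame} is the Zakharov--Shabat system \cite{ZS}, and the coordinates $\lambda_i,h_i$ are Penner's \cite{Pen}. The effect of the relative orientation of a catenoidal neck on the energy appears in \cite{MBS}.

\section{Almost Critical Curves}\label{sec:static}
We fix an upper bound for the energy. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on it. Functions on $\gamma$ are regarded as $L$-periodic functions of $s\in\R$, and we put
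\[ g=\|G\|_{L^2},\qquad \bg=\|G\|_{H^2}. \]
Fenchel's inequality $\int|\kappa|\ge2\pi$, which holds in $\Hyp$ (see \cite{DS}), gives $L\gtrsim1$. From $2\int(\kappa'^2+\kappa^2)=\int\kappa^4-\int G\kappa$, interpolation and the definition of $G$ we get
\begin{equation}\label{eq:H2}
\|\kappa\|_{H^2}\lesssim1\qquad\text{if }g\le1 .
\end{equation}
We call $\gamma$ \emph{almost critical} if $g<\varepsilon_0$ and $L>1/\varepsilon_0$. The constant $\varepsilon_0$ will be decreased finitely many times.

\subsection{Decomposition of the Curvature}
Let $S=\sech$ and $Q=2S$. Then $2Q''+Q^3-2Q=0$ and $\int_\R Q^2=8$. The operator $\mathcal M=2\partial_s^2+3Q^2-2$ has $L^2$-kernel $\R Q'$, and $\varphi:=(sQ)'$ satisfies $\mathcal M\varphi=4Q$. Fix an odd $\chi\in C_c^\infty(\R)$ with $\int\chi Q'\ne0$.

\begin{lemma}[Tips]\label{lem:dec}
For an almost critical curve there are a bounded integer $k\ge1$, points $s_i<s_{i+1}$ with $s_{i+k}=s_i+L$, and signs $\sigma_i=\sigma_{i+k}$, $i\in\Z$, such that
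\[ \int\kappa(s_i+s)\chi(s)\,ds=0,\qquad \kappa=K+w,\qquad K=\sum_{i\in\Z}\sigma_iQ(\cdot-s_i),\qquad \|w\|_{H^2}\lesssim\delta . \]
Here $\delta:=g+\max_ie^{-\ell_i}$ with $\ell_i:=s_{i+1}-s_i$. Moreover $\delta\to0$ as $\varepsilon_0\to0$, and the $s_i$ vary smoothly with the curve.
\end{lemma}

\begin{proof}
Consider a sequence of curves with $g\to0$ and $L\to\infty$. By \eqref{eq:H2}, translates of $\kappa$ subconverge in $C^1_{\rm loc}$ to $H^2(\R)$-solutions of $2\kappa''+\kappa^3-2\kappa=0$. These are $0$ and the translates of $\pm Q$. Each nonzero limit has energy $8$. So along a subsequence there is a finite maximal family of mutually diverging centers $s_i$, and then $w\to0$ uniformly. The family is nonempty, since $|\kappa|>1$ at a point of $\gamma$ farthest from a given point. The implicit function theorem yields the orthogonality condition, which fixes $s_i$ locally uniquely and smoothly.

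We have
\begin{equation}\label{eq:w}
G=2w''+(3K^2-2)w+I+3Kw^2+w^3,\qquad I=K^3-\sum_i\sigma_iQ(\cdot-s_i)^3,
\end{equation}
with $\|I\|_{L^2}\lesssim\delta$ and $\int w(s_i+\cdot)\chi=O(\delta)$. As the nonlinear terms can be absorbed, it suffices to show
\[ \|z\|_{H^2}\lesssim\|2z''+(3K^2-2)z\|_{L^2}+\max_i\Big|\int z(s_i+\cdot)\chi\Big| \]
for periodic $z$. Suppose $\|z\|_{H^2}=1$ and the right side tends to $0$. Near each $s_i$, $z$ subconverges to a multiple of $Q'$ orthogonal to $\chi$, hence to $0$. Thus $K^2z\to0$ and $z''-z\to0$ in $L^2$, a contradiction.
\end{proof}

Put $\tau_i=\sigma_i\sigma_{i+1}$. When working at the $i$-th tip we shift $s$ so that $s_i=0$, and integrals without limits extend over $\R$. The lemma gives
\begin{gather}
|\sigma_i\kappa-Q|+|\sigma_i\kappa'-Q'|\lesssim\min\{1,\delta e^{|s|}\}\le\delta^{3/4}e^{3|s|/4},\label{eq:close}\\
|\E-8k|\lesssim\delta\log(1/\delta).\label{eq:energy}
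\end{gather}
In this section $c$ denotes universal constants, which may differ from place to place.

\begin{lemma}[Projections of the Gradient]\label{lem:proj}
At the $i$-th tip,
\begin{align*}
\sigma_i\int G\varphi&=4\sigma_i\int wQ+c\,(\tau_ie^{-\ell_i}+\tau_{i-1}e^{-\ell_{i-1}})+O(\delta^{3/2}),\\
\sigma_i\int GQ'&=-64\,(\tau_ie^{-\ell_i}-\tau_{i-1}e^{-\ell_{i-1}})+O(\delta^{3/2}).
\end{align*}
\end{lemma}

\begin{proof}
Test \eqref{eq:w} with $\psi\in\{\varphi,Q'\}$. By \eqref{eq:close}, the terms containing $w$ give $\int w\,\mathcal M\psi+O(\delta^{7/4})$. The function $R=K-\sigma_iQ$ satisfies $|R|\lesssim\min\{1,\delta e^{|s|}\}$ and
\begin{align*}
I&=3Q^2R+O(QR^2)+O(\delta\min\{1,\delta e^{|s|}\}),\\
\sigma_iR&=4\tau_ie^{s-\ell_i}+4\tau_{i-1}e^{-s-\ell_{i-1}}+O(\delta^2e^{2|s|}).
\end{align*}
The error terms contribute $O(\delta^{7/4})$ to $\int I\psi$. It remains to use that $\varphi$ is even and that $\int3Q^2Q'e^{\pm s}=\mp16$.
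\end{proof}

\subsection{The Ideal Polygon}
Lift $\gamma$ to a path $F(s)\in SL_2(\R)$ of M\"obius maps that take the upward unit vector at $\sqrt{-1}$ to $\gamma'(s)$. The columns $u,v\in\R^2$ of $F$ satisfy
\begin{equation}\label{eq:frame}
2u'=u-\kappa v,\qquad 2v'=\kappa u-v,\qquad [u,v]=1,
\end{equation}
where $[\cdot,\cdot]$ is the determinant. Lines in $\R^2$ are points of $\partial\Hyp$, and $\R u,\R v$ are the ends of the geodesic tangent to $\gamma$. Over one period the argument of $v$ changes by $-\pi T[\gamma]$, as one sees by retracting $SL_2(\R)$ onto $SO(2)$. For fixed $\zeta\ne0$, the angle $\vartheta$ defined by $\tan(\vartheta/2)=[u,\zeta]/[v,\zeta]$ solves
\begin{equation}\label{eq:ric}
\vartheta'=\sin\vartheta-\kappa .
\end{equation}
To the $i$-th tip we attach the vectors
\[ \eta_i=\tfrac1{\sqrt2}(u+\sigma_iv)(s_i),\qquad \xi_i=\tfrac1{\sqrt2}(u-\sigma_iv)(s_i),\qquad\text{so that }[\xi_i,\eta_i]=\sigma_i. \]
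The line $\R\eta_i$ is the end of the geodesic ray that leaves the tip in the direction $-\sigma_iN$.

\begin{lemma}[Transfer along an Edge]\label{lem:edge}\leavevmode
\begin{enumerate}
\item $\eta_{i\pm1}$ is a multiple of $\xi_i+\omega_i^\pm\eta_i$, where $\omega_i^\pm=O(\delta^{3/4})$ and
\[ \omega_i^--\omega_i^+=\frac{\sigma_i}4\int wQ+\sum_{j=i-1}^i\tau_j(4\ell_j+c)e^{-\ell_j}+O(\delta^{3/2}). \]
\item $|[\eta_i,\eta_{i+1}]|=c\,e^{\ell_i/2}(1+O(\delta^{3/4}))$ with $c>0$.
\item On $[s_i,s_{i+1}]$ we have $|[v,\eta_{i+1}]|\approx e^{(s_{i+1}-s)/2}$ and $|[u,\eta_i]|\approx e^{(s-s_i)/2}$. The quotients $[u,\eta_{i+1}]/[v,\eta_{i+1}]$ and $[v,\eta_i]/[u,\eta_i]$ tend to $0$ as $\delta\to0$ and $\min\{s-s_i,s_{i+1}-s\}\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_i=0$, $\ell=\ell_i$, $\sigma=\sigma_i$ and $\hat\sigma=\sigma_{i+1}$. Take $\zeta=\eta_{i+1}$ in \eqref{eq:ric}, so that $\vartheta(\ell)=-\hat\sigma\pi/2$. For $\kappa=Q$, equation \eqref{eq:ric} has the solutions
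\[ \alpha=2\arctan e^{-s}\quad(s\ge0),\qquad \beta=-2\arctan\frac{e^s+sS}{1-se^sS}\quad(s\le0). \]
They satisfy $\alpha(0)=-\beta(0)=\pi/2$, $|\alpha|,|\beta|\le\pi/2$ and $|\beta|\lesssim(1+|s|)e^s$. On $[0,\ell]$ put $\bar\vartheta=\sigma\alpha+\hat\sigma\beta(\cdot-\ell)$ and $z=\vartheta-\bar\vartheta$. Then $z(\ell)=O(\delta)$ and
\[ z'=\sin(\bar\vartheta+z)-\sin\bar\vartheta+r,\qquad |r|\lesssim\alpha|\beta(\cdot-\ell)|+|\kappa-\sigma Q-\hat\sigma Q(\cdot-\ell)|, \]
so $\|r\|_{L^2(0,\ell)}\lesssim\delta^{3/4}$. Since $\int_0^\ell(1-\cos\bar\vartheta)\lesssim1$, the linearized equation is uniformly exponentially stable in the backward direction. Duhamel's formula and a continuity argument give
\begin{equation}\label{eq:z}
\|z\|_{L^\infty(0,\ell)}+\|z\|_{L^2(0,\ell)}\lesssim\delta^{3/4}.
\end{equation}
In particular $|\vartheta|\le2$, so $q=[v,\eta_{i+1}]$ does not vanish. We have $|q(\ell)|=1/\sqrt2$ and $2q'/q=\kappa\tan(\vartheta/2)-1$. By \eqref{eq:z} and Lemma \ref{lem:dec}, $\kappa\tan(\vartheta/2)$ is bounded in $L^1(0,\ell)$, and its integral is
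\[ \int_0^\infty Q\tan\tfrac\alpha2+\int_{-\infty}^0Q\tan\tfrac\beta2+O(\delta^{3/4}). \]
This proves the claims in (3) about $\eta_{i+1}$. It also proves (2) and the bound on $\omega_i^+$, because
\[ \vartheta(0)=\sigma\big(\tfrac\pi2-2\arctan\omega_i^+\big),\qquad \sqrt2\,|q(0)|=|1+\omega_i^+|\,|[\eta_i,\eta_{i+1}]|. \]

For the expansion let $y=\vartheta-\sigma\alpha=\hat\sigma\beta(\cdot-\ell)+z$. As $\sin\alpha=S$ and $\cos\alpha=\tanh s$,
\[ (Sy)'=\sigma S^2(\cos y-1)+S\tanh s\,(\sin y-y)-S(\kappa-\sigma Q). \]
We integrate over $[0,\ell]$ and use \eqref{eq:z}. Up to errors $O(\delta^{3/2})$, the boundary term $(Sy)(\ell)$ is $-\pi\hat\sigma e^{-\ell}$, the first integral vanishes, and the second is $2\hat\sigma e^{-\ell}\int_{-\infty}^0e^{-s}(\sin\beta-\beta)$. Since $\int_0^\ell S\,Q(\cdot-\ell)=4\log(\cosh\ell)/\sinh\ell$, we also have
\[ \int_0^\ell S(\kappa-\sigma Q)=\int_0^\infty Sw+8\hat\sigma(\ell-\log2)e^{-\ell}+c\,\sigma_{i-1}e^{-\ell_{i-1}}+O(\delta^{3/2}). \]
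As $-2\omega_i^+=\sigma y(0)+O(\delta^{9/4})$, it follows that
\[ -2\omega_i^+=\sigma\int_0^\infty Sw+\tau_i(8\ell_i+c)e^{-\ell_i}+c\,\tau_{i-1}e^{-\ell_{i-1}}+O(\delta^{3/2}). \]
The substitution $(u,v,\kappa)(s)\mapsto(v,u,\kappa)(-s)$ preserves the differential equations in \eqref{eq:frame} and turns $(\xi_i,\eta_i)$ into $\sigma_i(-\xi_i,\eta_i)$. It yields the mirrored formula for $+2\omega_i^-$ and the rest of (3). Adding the two formulas gives (1).
\end{proof}

From now on we change the signs of the pairs $(\xi_i,\eta_i)$ so that $\lambda_i:=[\eta_i,\eta_{i+1}]>0$. We define
\begin{equation}\label{eq:h}
x_i=\lambda_i^{-2},\qquad h_i=\frac{[\eta_{i-1},\eta_{i+1}]}{\lambda_{i-1}\lambda_i},\qquad H_i=\sigma_ih_i=\omega_i^--\omega_i^+ .
\end{equation}
Let $\angle(p,p')\in(0,\pi)$ be the counterclockwise angle between distinct lines, and put $p_i=\R\eta_i$. Then $\sum_{i=1}^k\angle(p_i,p_{i+1})=\pi W$ with an integer $1\le W\le k-1$. In particular $k\ge2$, and $\eta_{i+k}=(-1)^W\eta_i$. Note that $h_i>0$ if and only if $\angle(p_{i-1},p_i)+\angle(p_i,p_{i+1})<\pi$.

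By Lemmas \ref{lem:proj} and \ref{lem:edge} there are universal constants $c_1,c_3>0$ and $c_2$ such that, with
\begin{gather*}
\Phi(x)=c_1x\log(1/x)+c_2x,\\
A_i=H_i-\tau_{i-1}\Phi(x_{i-1})-\tau_i\Phi(x_i),\qquad B_i=\tau_ix_i-\tau_{i-1}x_{i-1},
\end{gather*}
we have
\begin{equation}\label{eq:AB}
\sigma_i\int G\varphi=16A_i+O(\delta^{3/2}),\qquad \sigma_i\int GQ'=-c_3B_i+O(\delta^{3/2}).
\end{equation}
The function $\Phi$ is positive and increasing for small $x$.

\begin{lemma}[Turning Number]\label{lem:T}
$T[\gamma]=\#\{1\le i\le k:\sigma_i=1\}-W$. In particular $|T[\gamma]|\le k-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:edge} (3), $v$ avoids $p_{i+1}$ on $[s_i,s_{i+1}]$. With $v_i=\R v(s_i)$, its argument therefore changes there by $\angle(p_{i+1},v_{i+1})-\angle(p_{i+1},v_i)$. Summing gives
\[ -\pi T=\sum_{i=1}^k\big(\angle(p_i,v_i)-\angle(p_{i+1},v_i)\big). \]
In the basis $(u,v)(s_i)$, the lines $p_i$, $p_{i+1}$, $v_i$ have inclinations $\sigma_i\pi/4$, nearly $-\sigma_i\pi/4$, and $\pi/2$. This determines their cyclic order. So the $i$-th summand is $\angle(p_i,p_{i+1})-\pi$ if $\sigma_i=1$, and $\angle(p_i,p_{i+1})$ otherwise.
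\end{proof}

\subsection{A Gradient Inequality}
The next estimate uses that the curve is closed.

\begin{prop}[Gradient Inequality]\label{prop:grad}
Almost critical curves satisfy $\delta\lesssim g$. Hence $|A_i|+|B_i|+x_i\lesssim g$ and $|\E-8k|\lesssim g\log(1/g)$.
\end{prop}

\begin{proof}
Otherwise there is a sequence with fixed $k$ and fixed signs along which $\delta\to0$ and $g=o(x)$, where $x=\max x_i\approx\delta$. By \eqref{eq:AB}, $A_i$ and $B_i$ are $o(x)$. Thus all $\tau_i$ equal the same $\tau$, $x_i=(1+o(1))x$, and $H_i=(2\tau+o(1))\Phi(x)$. In the identity
\[ \eta_{i+1}=\lambda_ih_i\,\eta_i-\frac{\lambda_i}{\lambda_{i-1}}\,\eta_{i-1} \]
the coefficients tend to $0$ and $-1$. In the basis $(\eta_0,\eta_1)$ we get $\eta_{2j}\to(-1)^j(1,0)$ and $\eta_{2j+1}\to(-1)^j(0,1)$. Since $\eta_k=\pm\eta_0$, $k$ is even. The slope of $\eta_{2j+2}$ minus that of $\eta_{2j}$ has the sign of $-h_{2j+1}$, which is $-\tau\sigma_{2j+1}=-\tau\sigma_1$ for every $j$. So $\eta_k$ and $\eta_0$ have different slopes, a contradiction. The remaining claims follow from \eqref{eq:AB} and \eqref{eq:energy}.
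\end{proof}

\section{The Motion of the Tips}\label{sec:motion}
Dots denote time derivatives. Along the flow $\dot\E=-g^2$, and Appendix \ref{app:1} shows that
\begin{equation}\label{eq:gdot}
\tfrac{d}{dt}g^2+c\,\bg^2\lesssim g^2\qquad\text{as long as }g\le1,
\end{equation}
with $c>0$. From here on, constants may depend on the solution unless stated otherwise.

\begin{prop}[Quantization and Decay]\label{prop:decay}
Along every solution $g\to0$. If the solution diverges, then for large $t$ it is almost critical with a fixed number $k$ of tips of fixed signs, and
\[ 0<\E-8k\lesssim\frac{\log^2t}t,\qquad g(t)^2+\int_t^\infty\bg^2\lesssim\frac{\log^2t}t,\qquad \log t\lesssim L\lesssim\log^2t. \]
\end{prop}

\begin{proof}
Let $D(t)=\int_t^\infty g^2$. Each interval $[t-1,t]$ contains a time at which $g^2\le D(t-1)$. So \eqref{eq:gdot} gives $g(t)^2+\int_t^\infty\bg^2\lesssim D(t-1)$ for large $t$, and $g\to0$.

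Let $L$ be unbounded. If $L\not\to\infty$, then $L$ takes some value $L_0>1/\varepsilon_0$ at arbitrarily late times. At these times $g\gtrsim e^{-L_0}$ by Proposition \ref{prop:grad}, which is impossible. So $L\to\infty$, and $k$ and the signs are eventually constant by continuity.

Proposition \ref{prop:grad} now gives $g>0$ and $0<D=\E-8k\lesssim g\log(1/g)$. Hence $-\dot D=g^2\gtrsim D^2/\log^2(1/D)$, and integration yields $D\lesssim t^{-1}\log^2t$. By Cauchy--Schwarz,
\begin{equation}\label{eq:dyad}
\int_t^{2t}\bg\lesssim\log t .
\end{equation}
The bounds on $L$ follow from $|\dot L|\le\sqrt\E\,g$ and $e^{-L}\lesssim g$.
\end{proof}

The velocity of a tip depends on point values of $G$, whereas \eqref{eq:AB} controls integrals of $G$. The following lemma, proved in Appendix \ref{app:2}, will show that they differ essentially by a time derivative.

\begin{lemma}[Correctors]\label{lem:corr}
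There are functions $\zeta_1,\zeta_2=O((1+s^2)e^{-|s|})$ with the following property. Let $V$ be smooth with $V,V',V''$ bounded, let $U'=QV$, and put $\mathcal D(V,U)=V''+(Q^2-1)V+Q'U$. Then
\begin{align*}
V(0)&=\frac2{\|\varphi\|_{L^2}^2}\int V\varphi+\int\zeta_1\mathcal D(V,U),\\
V'(0)+3U(0)&=\frac32\int VQ'+\int\zeta_2\mathcal D(V,U).
\end{align*}
\end{lemma}

\begin{lemma}[Velocity of a Tip]\label{lem:vel}
While a solution is almost critical, $\dot\eta_i=a_i\eta_i+b_i\xi_i$ with $|a_i|+|b_i|\lesssim\bg$. There are universal constants $c_4,c_5>0$ and functions $\mu_i,\nu_i=O(\delta^{3/4})$ with $|\dot\mu_i|+|\dot\nu_i|\lesssim\bg$ such that
\begin{equation}\label{eq:ab}
2a_i=c_4A_i+\dot\mu_i+O(\delta^{1/2}\bg),\qquad b_i=c_5B_i+\dot\nu_i+O(\delta^{1/2}\bg).
\end{equation}
Moreover
\begin{align}
\dot x_i&=\big(-2a_i-2a_{i+1}+O(\delta^{3/4}\bg)\big)x_i,\label{eq:xdot}\\
\dot H_i&=\big(-2a_i+O(\delta^{3/4}\bg)\big)H_i-\tau_{i-1}x_{i-1}b_{i-1}+\tau_ix_ib_{i+1}.\label{eq:Hdot}
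\end{align}
All constants depend only on the energy bound.
\end{lemma}

\begin{proof}
Parametrize by arclength measured from the $i$-th tip, and write $\sigma=\sigma_i$. Then $\dot\gamma=VN+U\gamma'$ with $V=-G$ and $U'=\kappa V$, and
\begin{gather*}
\dot\kappa=V''+(\kappa^2-1)V+\kappa'U,\\
2\dot u=Uu-(V+V'+\kappa U)v,\qquad 2\dot v=(V'+\kappa U-V)u-Uv.
\end{gather*}
From $\int\dot\kappa\chi=0$ we get $|U(0)|\lesssim g$, hence $|U|\lesssim(1+|s|)g$. Evaluating at $s=0$ gives
\[ 2a_i=-\sigma V(0),\qquad 2b_i=\sigma V'(0)+(1+\sigma\kappa(0))U(0), \]
where $\sigma\kappa(0)=2+O(\delta)$. Put $\tilde U=U(0)+\int_0^s\sigma QV$. By \eqref{eq:close},
\[ \int\zeta_j\mathcal D(\sigma V,\tilde U)=\frac d{dt}\int\zeta_j(\sigma\kappa-Q)+O(\delta^{3/4}g),\qquad\int\zeta_j(\sigma\kappa-Q)=O(\delta^{3/4}). \]
Let $\mu_i=-\int\zeta_1(\sigma\kappa-Q)$ and $\nu_i=\frac12\int\zeta_2(\sigma\kappa-Q)$. Then \eqref{eq:ab} follows from Lemma \ref{lem:corr}, \eqref{eq:AB} and $\delta\lesssim g$.

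Since $|[\xi_i,\eta_{i+1}]|=|\omega_i^+|\lambda_i$ and $|[\eta_i,\xi_{i+1}]|=|\omega_{i+1}^-|\lambda_i$, we obtain \eqref{eq:xdot}. The same identities show that the motion of $\eta_i$ contributes the first term of \eqref{eq:Hdot}. Rescaling $\eta_{i\pm1}$ does not change $h_i$. Adding $r\eta_i$ to $\eta_{i-1}$ or to $\eta_{i+1}$ increases $h_i$ by $r/\lambda_{i-1}$ or $r/\lambda_i$, respectively. Modulo $\eta_j$ we have $\xi_j\equiv-\sigma_j\eta_{j+1}/\lambda_j\equiv\sigma_j\eta_{j-1}/\lambda_{j-1}$. This gives the other two terms.
\end{proof}

Now fix a divergent solution, and multiply $t$ by a constant so that $c_4=1$. The letter $\theta$ denotes positive exponents that may change from line to line. We call a function \emph{negligible}, and denote it by $\err$, if $\int_t^\infty|\err|\lesssim t^{-\theta}$. A negligible function stays negligible when multiplied by a power of $\log t$. By Proposition \ref{prop:decay}, $\delta\lesssim t^{-\theta}$ and $\log(1/x_i)\lesssim\log^2t$, so $|H_i|+\Phi(x_i)\lesssim g\log^2t$. Together with \eqref{eq:dyad} this shows that
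\begin{equation}\label{eq:negl}
t^{-\theta}\big(\bg+|H_i|+\Phi(x_i)\big)\quad\text{is negligible for every }\theta>0.
\end{equation}

\begin{prop}[The Reduced System]\label{prop:red}
For large $t$ there are functions $X_i$, positive functions $Y_i=1/y_i$ and constants $\Gamma_i>0$, all $k$-periodic in $i$, such that
\begin{align}
\dot Y_i&=A_iY_i,\label{eq:R1}\\
x_i&=\Gamma_iy_iy_{i+1}(1+O(t^{-\theta})),\label{eq:R2}\\
X_iy_i&=(1+O(t^{-\theta}))H_i+O(t^{-\theta})(x_{i-1}+x_i),\label{eq:R3}\\
\dot X_iy_i&=-\tau_{i-1}x_{i-1}(c_5B_{i-1}+\err)+\tau_ix_i(c_5B_{i+1}+\err),\label{eq:R4}\\
x_i&\lesssim t^{-1}\log^2t.\label{eq:R5}
\end{align}
\end{prop}

\begin{proof}
Let $Y_i$ be any positive solution of \eqref{eq:R1}. By \eqref{eq:ab} and \eqref{eq:xdot}, $\log(x_iY_iY_{i+1})+\mu_i+\mu_{i+1}$ has negligible derivative. This gives \eqref{eq:R2}.

The coefficient of $H_i$ in \eqref{eq:Hdot} is $-(A_i+\dot\mu_i+\err_i)$ with $\err_i$ negligible. Put $m_i=\exp(\mu_i-\int_t^\infty\err_i)=1+O(t^{-\theta})$ and
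\[ X_i=m_iY_i\,\big(H_i+\tau_{i-1}x_{i-1}\nu_{i-1}-\tau_ix_i\nu_{i+1}\big). \]
Then \eqref{eq:R3} holds. In $\dot X_i$ the terms containing $H_i$ or $\dot\nu_{i\pm1}$ cancel. The logarithmic derivative of $m_iY_ix_j$ is $O(\bg+|\err|)$, and its product with $\nu_{i\pm1}$ is negligible. This gives \eqref{eq:R4}.

Finally, $\int_J\bg\lesssim1$ on $J=[t,t+t/\log^2t]$ by Proposition \ref{prop:decay}. So $x_i\approx x_i(t)$ on $J$ by \eqref{eq:xdot}, and $|J|\,x_i(t)^2\lesssim\int_Jg^2\lesssim t^{-1}\log^2t$. This is \eqref{eq:R5}.
\end{proof}

\section{Divergence with at Most Four Tips}\label{sec:four}
We keep the divergent solution of Proposition \ref{prop:red}. All statements refer to large $t$. We use repeatedly that a positive function $Y$ cannot satisfy $\dot Y\le-c+|\err|Y$ with $c>0$ for all large $t$.

\begin{lemma}[Nondegenerate Polygons]\label{lem:nondeg}
If $|h_ih_{i+1}|\gtrsim x_i$ for all $i$, then $\sigma_i=\operatorname{sign}h_i$ for all $i$.
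\end{lemma}

\begin{proof}
Since $|H_j|\lesssim\delta^{3/4}$, the hypothesis gives $x_{i-1}+x_i\lesssim t^{-\theta}|H_i|$. Hence $A_i=(1+o(1))H_i$ and $X_i=(1+o(1))Y_iH_i\ne0$. By \eqref{eq:R4} and \eqref{eq:negl}, $\dot X_i/X_i$ is negligible, so $X_i$ has a nonzero limit. As $\dot Y_i=(1+o(1))X_i$ and $Y_i>0$, this limit is positive. Thus $H_i>0$.
\end{proof}

\begin{prop}[Few Tips]\label{prop:few}
If $k\le4$, then $(|T|,k)$ is one of $(0,2)$, $(2,3)$, $(0,4)$, $(3,4)$.
\end{prop}

\begin{proof}
Let $k=2$. Then $W=1$ and $h_i=0$. If $T\ne0$, then $\sigma_1=\sigma_2$ by Lemma \ref{lem:T}, so $A_i<0$ and both $Y_i$ are bounded. This contradicts \eqref{eq:R2} and \eqref{eq:R5}.

For $k=3$ we have $|h_ih_{i+1}|=x_i$. For $k=4$ the Pl\"ucker relation gives
\[ h_ih_{i+1}=x_i\Big(1-(-1)^W\frac{\lambda_i\lambda_{i+2}}{\lambda_{i-1}\lambda_{i+1}}\Big), \]
and $\lambda_1\lambda_3/(\lambda_2\lambda_4)\to(\Gamma_2\Gamma_4/(\Gamma_1\Gamma_3))^{1/2}$ by \eqref{eq:R2}. So Lemma \ref{lem:nondeg} applies unless
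\begin{equation}\label{eq:deg}
k=4,\qquad W=2,\qquad\Gamma_1\Gamma_3=\Gamma_2\Gamma_4 .
\end{equation}
When it applies, Lemma \ref{lem:T} determines $T$. If $W=1$, all $h_i$ are positive and $T=k-1$. If $W=k-1$, all are negative and $T=1-k$. If $k=4$ and $W=2$, then $\eta_{i+4}=\eta_i$, so $h_ih_{i+2}<0$ and $T=0$.

It remains to show that \eqref{eq:deg} and $T\neq0$ are incompatible. Assume both. At least three signs agree, say $\sigma_1=\sigma_2=\sigma_3$. By \eqref{eq:deg} we can multiply the pairs $(X_i,Y_i)$ by constants so that all $\Gamma_i=1$. From $[\eta_{i+1},\eta_{i+3}]=-[\eta_{i-1},\eta_{i+1}]$ and \eqref{eq:R2} we get
\begin{equation}\label{eq:opp}
Y_{i+2}h_{i+2}=-(1+O(t^{-\theta}))\,Y_ih_i .
\end{equation}
Write $\Phi_{ij}=\Phi(y_iy_j)$ and $P=Y_1+Y_3$. The terms $Y_1H_1$ and $Y_3H_3$ cancel in $\dot P$ up to $\err P$, so
\begin{equation}\label{eq:P}
\frac{\dot P}P=-\sum_{i=1,3}\frac{Y_i}P\,(\Phi_{i2}+\sigma_1\sigma_4\Phi_{i4})+\err .
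\end{equation}
If $\sigma_4=\sigma_1$, then $P$ is bounded, and by symmetry so is $Y_2+Y_4$. This contradicts $x_i\to0$.

So let $\sigma_4=-\sigma_1$, and put $X=X_2$. By \eqref{eq:R1}, \eqref{eq:R3} and \eqref{eq:opp},
\begin{align}
\dot Y_2&=X-Y_2(\Phi_{12}+\Phi_{32})+\err Y_2,\label{eq:Y2}\\
\dot Y_4&=X+Y_4(\Phi_{14}+\Phi_{34})+\err Y_4.\label{eq:Y4}
\end{align}
Here $\tau_1=\tau_2=1$ and $\tau_3=\tau_4=-1$, so $B_1>0>B_3$. Hence \eqref{eq:R4} gives $\dot X\le|\err|(y_1+y_3)$. By \eqref{eq:R5} we have $y_1+y_3\lesssim t^{-1}\log^2t\,\min\{Y_2,Y_4\}$. Therefore
\begin{equation}\label{eq:X}
\dot X\le\frac{|\err|}t\min\{Y_2,Y_4\}.
\end{equation}

\textbf{Step 1:} \emph{$X$ is bounded from above.} Fix a large $t_0$ and let $X^*(t)=\max\{1,\max_{[t_0,t]}X\}$. By \eqref{eq:Y2}, $Y_2\lesssim tX^*$. So $\dot X\le|\err|X^*$ by \eqref{eq:X}, and Gronwall's lemma applies.

\textbf{Step 2:} \emph{The negative part $X_-$ satisfies}
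\begin{equation}\label{eq:Xminus}
X_-(t)\lesssim t^{-1-\theta}\min\Big\{Y_2(t),\ \sup_{t'\ge t}Y_4(t')\Big\}.
\end{equation}
Suppose $X(t)<0$, and let $t_1\in(t,\infty]$ be the next zero of $X$. By \eqref{eq:Y2}, $Y_2\le2Y_2(t)$ on $[t,t_1)$. If $t_1=\infty$, then \eqref{eq:Y2} and $Y_2>0$ force $\limsup X=0$. In either case, integrating \eqref{eq:X} over $[t,t_1)$ gives \eqref{eq:Xminus}.

\textbf{Step 3:} \emph{$X_-y_4$ is integrable.} The function $\rho=\log(Y_4/Y_2)$ satisfies
\[ \dot\rho=X(y_4-y_2)+\Phi_{12}+\Phi_{32}+\Phi_{14}+\Phi_{34}+\err, \]
and hence
\begin{equation}\label{eq:rho}
\dot\rho\ge-X_-y_4+\Phi_{14}+\Phi_{34}-|\err|\qquad\text{where }\rho\le0 .
\end{equation}
Where $\rho\ge-2$ we have $X_-y_4\le8X_-y_2\lesssim t^{-1-\theta}$ by Step 2. So if $\rho>-1$ at a sufficiently late time, then \eqref{eq:rho} keeps $\rho\ge-2$ forever, and the claim follows.

Otherwise $\rho\le-1$ for all large $t$. Then $Y_2-Y_4\ge Y_2/2$, and subtracting \eqref{eq:Y4} from \eqref{eq:Y2} gives $\frac d{dt}\log(Y_2-Y_4)\le|\err|$. So $Y_2$ and $Y_4$ are bounded. Let $M(t)=\sup_{t'\ge t}Y_4(t')$. By \eqref{eq:Y4} and \eqref{eq:Xminus},
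\[ Y_4(t')\ge Y_4(t)-Ct^{-\theta}M(t)\qquad\text{for all }t'\ge t. \]
There are arbitrarily large $t$ with $Y_4(t)\ge M(t)/2$, so $Y_4$ is bounded away from $0$. Now \eqref{eq:Xminus} gives $X_-y_4\lesssim t^{-1-\theta}$ in this case too.

\textbf{Step 4:} \emph{$P$ is bounded.} Where $\rho\ge0$ we have $\Phi_{i4}\le\Phi_{i2}$, so $\dot P/P\le|\err|$ by \eqref{eq:P}. Where $\rho<0$, \eqref{eq:P} and \eqref{eq:rho} give
\[ \dot P/P\le\Phi_{14}+\Phi_{34}+|\err|\le\dot\rho+X_-y_4+|\err|. \]
Thus $\frac d{dt}(\log P+\rho_-)\le X_-y_4+|\err|$ almost everywhere, and Step 3 applies.

\textbf{Step 5:} By Step 4, $y_1\gtrsim1$. Since $y_1y_2\to0$,
\[ Y_2\Phi_{12}=y_1\Big(c_1\log\frac1{y_1y_2}+c_2\Big)\to\infty . \]
With Step 1, \eqref{eq:Y2} gives $\dot Y_2\le-1+|\err|Y_2$ for all large $t$. This is a contradiction.
\end{proof}

\section{Optimality Discussion}\label{sec:opt}
Let $k\ge3$, and let $(\bar p_i)_{i\in\Z}$ be a $k$-periodic sequence of lines in $\R^2$ in which any three consecutive lines are distinct. Put $d_i=\angle(\bar p_i,\bar p_{i+1})/\pi$ and $W=d_1+\dots+d_k$. Let $\sigma_i=1$ if $d_{i-1}+d_i<1$, and $\sigma_i=-1$ if $d_{i-1}+d_i>1$.

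\begin{prop}[Stable Divergence]\label{prop:ex}
For every $\varepsilon>0$ there is a nonempty $C^\infty$-open set of closed curves with turning number $\#\{1\le i\le k:\sigma_i=1\}-W$ and energy less than $8k+\varepsilon$ whose evolutions diverge with $k$ tips.
\end{prop}

\begin{proof}
Fix $r>0$ such that the closed $r$-neighborhoods, in angle, of any three consecutive $\bar p_i$ are disjoint. For small $\varepsilon_1\le\varepsilon_0$ consider the closed curves with
\[ \E<8k+1,\qquad g<\varepsilon_1,\qquad L>1/\varepsilon_1 . \]
Let $\mathcal U$ be the open set of those that have $k$ tips, with signs $\sigma_i$ and with $p_i=\R\eta_i$ at angular distance less than $r$ from $\bar p_i$. Constants now depend only on the $\bar p_i$ and on $r$. Lemma \ref{lem:T} gives the turning number of curves in $\mathcal U$.

By \eqref{eq:h} and the choice of signs, on $\mathcal U$ we have
\[ \lambda_i\approx|\eta_i||\eta_{i+1}|,\qquad H_i\approx|\eta_i|^{-2},\qquad H_i>0. \]
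So $y:=\max_i|\eta_i|^{-2}\lesssim\delta^{3/4}$ is small, and $A_i=H_i+O(y^2\log(1/y))$. Proposition \ref{prop:grad} therefore gives $y\lesssim g$.

\textbf{Step 1:} \emph{$\E\ge8k$ on $\mathcal U$.} Define $m_i$ by $e^{m_i-s_i}=|\eta_i|^2$. By Lemma \ref{lem:edge} (2), $e^{s_{i+1}-m_i}\approx|\eta_{i+1}|^2$, so $m_i$ lies between $s_i$ and $s_{i+1}$, far from both. Apply the identity
\[ \lambda_i\zeta=[\zeta,\eta_{i+1}]\,\eta_i-[\zeta,\eta_i]\,\eta_{i+1} \]
to $\zeta=u(m_i)$ and $\zeta=v(m_i)$. By Lemma \ref{lem:edge} (3), the angles between $\R u(m_i)$ and $p_{i+1}$ and between $\R v(m_i)$ and $p_i$ tend to $0$ as $\varepsilon_1\to0$.

For $\zeta\notin p_i$ define $\omega(\zeta)$ by $\zeta\parallel\xi_i+\omega(\zeta)\eta_i$. As $H_i>0$, we have $\omega(\eta_{i+1})<\omega(\eta_{i-1})$. This inequality depends only on the cyclic order of $p_{i-1},p_i,p_{i+1}$. Hence $\omega(u(m_i))<\omega(v(m_{i-1}))$ if $\varepsilon_1$ is small. On the other hand, $\omega(u(s_i))=1$ and $\omega(v(s_i))=-1$. By Lemma \ref{lem:edge} (3), the function $\omega(u(b))-\omega(v(a))$ is continuous for $m_{i-1}\le a\le s_i\le b\le m_i$. So it has a zero, that is, $v(a)\parallel u(b)$ for some such $a,b$.

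Take $\zeta=v(a)$ in \eqref{eq:ric}. Then $\cos\vartheta(a)=-1$ and $\cos\vartheta(b)=1$. The identity
\[ \kappa^2=(\sin\vartheta+\vartheta')^2+4(\cos\vartheta)', \]
which is the Bryant--Griffiths formula \cite{BG} in this notation, gives $\int_{m_{i-1}}^{m_i}\kappa^2\ge8$. Now sum over $i$.

\textbf{Step 2:} \emph{Trapping.} Let $\mathcal U_\varepsilon\subset\mathcal U$ be the open subset where $\E<8k+\varepsilon$, $g^2<\varepsilon$, and each $p_i$ is at distance less than $r/2$ from $\bar p_i$. Start the flow in $\mathcal U_\varepsilon$. As long as it stays in $\mathcal U$, Step 1 gives $\int_0^tg^2\le\varepsilon$. Then \eqref{eq:gdot} and Proposition \ref{prop:grad} give
\[ g(t)^2+\int_0^t\bg^2\lesssim\varepsilon,\qquad e^{-L}\lesssim g\lesssim\sqrt\varepsilon . \]
By Lemma \ref{lem:vel}, $p_i$ turns with angular speed $|b_i|/|\eta_i|^2\lesssim\bg g$, hence by $O(\varepsilon)$ in total. If $\varepsilon$ is small, which we may assume, the flow never reaches the boundary of $\mathcal U$. Since $g\to0$ and $e^{-L}\lesssim g$, it diverges.

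\textbf{Step 3:} \emph{$\mathcal U_\varepsilon$ is nonempty.} The catenary $s\mapsto(s,\cosh s)$ has hyperbolic arclength $s$ and curvature $Q$. Both of its ends approach the vertical geodesic through its tip, exponentially and with all derivatives. Fix $o\in\Hyp$. For each $i$, place an isometric copy with curvature $\sigma_iQ$ so that its tip lies at distance $R$ from $o$ on the ray towards $\bar p_i$ and its normal $-\sigma_iN$ there points to $\bar p_i$.

As $R\to\infty$, the geodesics $\bar p_{i-1}\bar p_i$ and $\bar p_i\bar p_{i+1}$ converge smoothly to the axis of this copy within any bounded distance of the tip. At arclength $R'$ from the tip, join the incoming end to the first geodesic and the outgoing end to the second, by a cutoff on an interval of length one. This produces a closed curve with $p_i=\bar p_i$. Letting first $R\to\infty$ and then $R'\to\infty$, we obtain $g\to0$, $\E\to8k$ and $L\to\infty$.
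\end{proof}

We shall use the following polygons.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
k&(d_1,\dots,d_k)&W&\#\{\sigma_i=1\}&T\\\hline
\ge3&(\frac1k,\dots,\frac1k)&1&k&k-1\\[2pt]
4&(\frac34,\frac12,\frac14,\frac12)&2&2&0\\[2pt]
5&(\frac45,\frac3{10},\frac3{10},\frac3{10},\frac3{10})&2&3&1
\end{array}
\end{equation}

\section{Proof of the Main Results}\label{sec:proofs}
We collect the known facts that we need. Numbers in \cite{MS} refer to the arXiv version.

\begin{theorem}[Known Results]\label{thm:known}\leavevmode
\begin{enumerate}
\item (\cite[Theorem 1.1]{DS}, \cite[Theorem 7.1]{MS}) The flow exists for all times. If $L(f_t)$ is bounded, every sequence $t_n\to\infty$ has a subsequence along which $f_{t_n}$ converges smoothly, after isometries and reparametrization, to a closed free elastica.
\item (\cite{LSb}) Every closed free elastica is a $q$-fold cover, $q\ge1$, of the Clifford elastica or of a curve $\gamma_{m,n}$. Here $m,n$ are coprime, $\frac12<\frac mn<\frac1{\sqrt2}$, and $\gamma_{m,n}$ makes $m$ orbits during $n$ periods of its curvature.
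\item (\cite[Corollary 5.7, proof of Lemma 4.1, Proposition B.5]{MS}) We have $|T[\gamma_{m,n}]|=m$ and $\E(\gamma_{m,n})>8n$.
\item (\cite[Corollaries 5.9 and 6.4]{MS}) There are divergent initial curves with $T=0$ and energy arbitrarily close to $16$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The estimates are Proposition \ref{prop:decay}. The bound $k\ge\max\{2,|T|+1\}$ follows from $1\le W\le k-1$ and Lemma \ref{lem:T}. Proposition \ref{prop:few} excludes all other pairs with $k\le4$. The pair $(0,2)$ occurs by Theorem \ref{thm:known} (4), since $8k<\E(f_0)<24$ forces $k=2$. The other three occur by Proposition \ref{prop:ex} and \eqref{eq:table}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If the evolution diverged, Theorem \ref{thm:3} would give $k\ge5$ and $\E(f_0)>40$. So the length is bounded, and every subsequential limit is a free elastica with $T=\pm1$. No integer $n$ satisfies $\sqrt2<n<2$. By Theorem \ref{thm:known} (2) and (3), every such limit is therefore the simply covered Clifford elastica. As the limit is unique up to isometries and reparametrization, the whole flow converges in the stated sense.
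\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:3}, a divergent evolution satisfies $\E(f_0)>8k$, where $k\ge2$ for $m=0$, $k\ge5$ for $|m|=1$, and $k\ge|m|+1$ in general. Conversely, use Theorem \ref{thm:known} (4) for $m=0$. For $m=1$ apply Proposition \ref{prop:ex} to the pentagon in \eqref{eq:table}, and for $m\ge2$ to the regular polygon with $k=m+1$. Reversing the orientation covers $m<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:4}]
Run the flow from $\gamma$. If it diverges, then $\E(\gamma)>8(m+1)$ by Theorem \ref{thm:2}. Otherwise $\E(\gamma)$ is at least the energy of a free elastica with $|T|=m$. The $m$-fold Clifford elastica has energy $4\pi m>8(m+1)$, as $m\ge2$. A $q$-fold cover of $\gamma_{m',n}$ with $qm'=m$ has energy greater than $8qn$, and the integer $qn$ exceeds $m$. Optimality follows from Theorem \ref{thm:2}.
\end{proof}

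\appendix
\section{Auxiliary Proofs}
\subsection{Proof of \eqref{eq:gdot}}\label{app:1}
Under the normal velocity $V=-G$ we have $\dot\kappa=V''+(\kappa^2-1)V$, $\partial_t(ds)=-\kappa V\,ds$ and $\partial_t(\kappa'')=\dot\kappa''+(\kappa\kappa'V)'+\kappa\kappa''V$. Integrating by parts over one period,
\begin{align*}
\frac d{dt}g^2+4\int G''^2=\int\Big(&-4(\kappa^2-1)GG''+4\kappa\kappa'GG'-4\kappa\kappa''G^2\\
&+2(3\kappa^2-2)G\dot\kappa+\kappa G^3\Big).
\end{align*}
For $g\le1$ the right side is $O(g\bg)$, by \eqref{eq:H2} and $\|G\|_{L^\infty}\lesssim\bg$. Since $\bg^2\lesssim g^2+\int G''^2$, Young's inequality gives the claim.\qed

\subsection{Proof of Lemma \ref{lem:corr}}\label{app:2}
Let $\psi\in\{\varphi,Q'\}$ and write $\psi=Qn$, so that $n=1-s\tanh s$ or $n=-\tanh s$. On $[0,\infty)$ we first solve
\[ \mathcal D^*\zeta:=\zeta''+(Q^2-1)\zeta+Q\int_s^\infty\zeta Q'=-\psi . \]
For $\zeta=Qp$ and $q=p'$ one computes
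\[ \mathcal D^*\zeta=Q\Big(q'-2q\tanh s-2\int_s^\infty S^2q\Big), \]
and the derivative of the bracket is $S^{-2}(S^2q')'$. Choose $q'=S^{-2}\int_s^\infty S^2n'$, which is bounded. Then the bracket is $-n$ plus a constant. Adding $1$ to $q$ lowers it by $2$, so this constant can be removed. The resulting $\zeta$ and its first two derivatives are $O((1+s^2)e^{-s})$, and $p(0)$ is still free. Integration by parts gives
\[ \int_0^\infty\zeta\,\mathcal D(V,U)=\zeta'(0)V(0)-\zeta(0)V'(0)+U(0)\int_0^\infty\zeta Q'-\int_0^\infty\psi V. \]
The same identity holds for the pair $(V(-s),-U(-s))$, whose image under $\mathcal D$ is $\mathcal D(V,U)(-s)$.

For $\psi=\varphi$ we add the two identities and extend $\zeta$ evenly. This gives
\[ \int\zeta\mathcal D(V,U)=2\zeta'(0)V(0)-\int\varphi V. \]
The pair $(\varphi,\frac12sQ^2+2\tanh s)$ is admissible and annihilated by $\mathcal D$. As $\varphi(0)=2$, we find $4\zeta'(0)=\|\varphi\|_{L^2}^2$, and the first formula follows.

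For $\psi=Q'$ we subtract and extend $\zeta$ oddly. This gives
\[ \int\zeta\mathcal D(V,U)=cV'(0)+c'U(0)-\int Q'V \]
with constants $c,c'$. Raising $p(0)$ by $1$ lowers both by $4$, so we can arrange $c'=3c$. The pair $(Q',\frac12Q^2)$ is admissible, annihilated by $\mathcal D$, and has $V'(0)+3U(0)=4$. Hence $4c=\|Q'\|_{L^2}^2=\frac83$, and the second formula follows.\qed

\end{document}
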